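\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\TT{\mathbb{T}}
\newcommand\id{\operatorname{id}}
\newcommand\clsp{\overline{\operatorname{span}}}
\newcommand\MCE{\operatorname{MCE}}
\newcommand\Csmin[1]{C^*_{\min}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Co-universality for $P$-graph algebras]
{A short proof of co-universality for the $C^*$-algebras of generalised graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Brownlowe, Sims and
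Vittadello: every finitely aligned $P$-graph has a co-universal
$C^*$-algebra, and the canonical homomorphism onto it is injective exactly
for tight representations with normal gauge coaction. The proof rests on two
facts with direct proofs. An explicit quotient of the path-space
representation is tight and has nonzero generators; and every nonzero ideal
in the core of any representation contains a nonzero gap projection.
\end{abstract}

\maketitle

\section{Introduction}

The gauge-invariant uniqueness theorem of an Huef and Raeburn \cite{HR}
identifies a Cuntz--Krieger algebra \cite{CK} from three pieces of
information: its generators are nonzero, they satisfy the Cuntz--Krieger
relations, and they admit a gauge action. The theorem extends to higher-rank
graphs \cite{KP,RSY} and to $C^*$-correspondences \cite{Ka04}. Katsura
\cite{Ka07} showed that one can replace the Cuntz--Krieger relations by
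asking for the smallest algebra with the other two properties. This
co-universal description was carried over to a large class of product systems
in \cite{CLSV}.

Brownlowe, Sims and Vittadello \cite{BSV} considered graphs whose paths have
degrees in the positive cone of a quasi-lattice ordered group $(G,P)$. Their
main result \cite[Theorem~5.3]{BSV} produces a co-universal algebra
$\Csmin{\Lambda}$ for every finitely aligned $P$-graph $\Lambda$, and decides
which representations generate a copy of it. Their proof introduces a
universal balanced algebra, identifies it with the core of the Toeplitz
algebra, and finds generators for its ideals by a long inductive argument
with norm estimates. It then builds a representation on the ultrafilters of
$\Lambda$ and normalises a coaction.

Huben \cite[Theorem~4.22]{Hu} extended the theorem to weakly quasi-lattice
ordered groups. Huben, Kaliszewski, Larsen and Quigg \cite{HKLQ} approach it
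through maximal coactions and Fell bundles, quoting the step concerning
injectivity on the core from \cite[Lemma~4.16]{Hu}. In the wider setting of
product systems, co-universal algebras have been constructed as
$C^*$-envelopes and identified with the reduced versions of Sehnem's
covariance algebras \cite{Se19,DKKLL,Se22}.

In this paper we prove the whole of \cite[Theorem~5.3]{BSV} from the
definitions; it is Theorem~\ref{thm:main} below. Call a representation tight
if it satisfies the Cuntz--Krieger relations.
Proposition~\ref{prp:tight} obtains a tight representation with nonzero
generators from the representation on $\ell^2(\Lambda)$, by discarding the
operators which vanish beyond some extension of each path.
Proposition~\ref{prp:core} finds a nonzero gap projection in each nonzero
ideal of the core, by compressing one element of the ideal by one range
projection. Applied to a direct sum of two representations, it yields a
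comparison principle, Lemma~\ref{lem:compare}. Used in one direction, this
principle is the co-universal property, and used in the other it is the
injectivity criterion.

The argument needs no universal $C^*$-algebras, filters, AF structure,
orthogonalisation of range projections, normalisations, Fell bundles or
$C^*$-envelopes. It assumes only elementary $C^*$-algebra theory, chiefly
that injective homomorphisms are isometric and that a projection of norm less
than $1$ is zero.

Several ideas come from earlier work. That gap projections control the ideals
of the core is the content of \cite[Theorem~4.9]{BSV}, with antecedents in
\cite{RSY}; what we contribute is a short proof. Filtering the core by finite
$\vee$-closed sets and removing a minimal degree is the method of
\cite[Lemma~3.6]{CLSV} and \cite[Section~4]{BSV}. The way we use this
filtration is in the spirit of the proofs of Katsura \cite{Ka04} and
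Kakariadis \cite{Kak} for a single correspondence. The ideal in
Proposition~\ref{prp:tight} is a combinatorial relative of the asymptotic
covariance conditions of Sims and Yeend \cite{SY} and of Sehnem \cite{Se19}.
Comparing representations through their direct sum, passing from the core to
the whole algebra by a faithful expectation, and obtaining a normal coaction
from Fell's absorption principle are all standard devices.

\section{Preliminaries}

Let $G$ be a discrete group and $P$ a subsemigroup with
$P\cap P^{-1}=\{e\}$, and write $p\le q$ when $p^{-1}q\in P$. The pair
$(G,P)$ is \emph{quasi-lattice ordered} \cite{Ni} if any $p,q\in G$ which
have a common upper bound in $P$ have a least such bound $p\vee q$. When
there is no such bound we put $p\vee q=\infty$. A set $F\subset P$ is
\emph{$\vee$-closed} if $p\vee q\in F\cup\{\infty\}$ for all $p,q\in F$. Each
finite subset of $P$ lies in a finite $\vee$-closed set, namely the set of
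least upper bounds of its nonempty bounded subsets.

\begin{dfn}[\cite{BSV}]
A \emph{$P$-graph} is a countable category $\Lambda$ with a functor
$d:\Lambda\to P$ such that, whenever $d(\lambda)=pq$ with $p,q\in P$, there
is exactly one factorisation $\lambda=\mu\nu$ with $d(\mu)=p$ and $d(\nu)=q$.
\end{dfn}

\begin{notation}
Morphisms are called paths. The set of identity morphisms, or vertices, is
$\Lambda^0$, and $r,s:\Lambda\to\Lambda^0$ are the range and source maps. The
\emph{extensions} of $\mu$ are the elements of
$\mu\Lambda:=\{\mu\eta: r(\eta)=s(\mu)\}$. We write $\mu\perp\nu$ when
$\mu\Lambda\cap\nu\Lambda=\emptyset$, and put
\[
\MCE(\mu,\nu):=\{\lambda\in\mu\Lambda\cap\nu\Lambda:
d(\lambda)=d(\mu)\vee d(\nu)\}.
\]
\end{notation}

Uniqueness of factorisations shows that $\Lambda$ is left cancellative, and
that $\mu\perp\nu$ for distinct paths of equal degree. Factorising a common
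extension of $\mu$ and $\nu$ at degree $d(\mu)\vee d(\nu)$ gives
\begin{equation}\label{eq:cones}
\mu\Lambda\cap\nu\Lambda=\bigsqcup_{\lambda\in\MCE(\mu,\nu)}\lambda\Lambda.
\end{equation}
So $\mu\perp\nu$ if and only if $\MCE(\mu,\nu)=\emptyset$. The $P$-graph is
\emph{finitely aligned} if every $\MCE(\mu,\nu)$ is finite. For a vertex $v$,
a set $E\subset v\Lambda$ is \emph{exhaustive} if each path in $v\Lambda$ has
a common extension with some path in $E$. Exhaustive sets are nonempty.

\begin{dfn}[\cite{RS,BSV}]
A \emph{representation} of a finitely aligned $P$-graph $\Lambda$ is a family
$t=(t_\lambda)_{\lambda\in\Lambda}$ in a $C^*$-algebra for which
\begin{itemize}
\item[(T1)] the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(T2)] $t_\mu t_\nu=t_{\mu\nu}$ when $s(\mu)=r(\nu)$;
\item[(T3)] $t_\mu^*t_\mu=t_{s(\mu)}$; and
\item[(T4)] $Q_\mu Q_\nu=\sum_{\lambda\in\MCE(\mu,\nu)}Q_\lambda$, where
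$Q_\lambda:=t_\lambda t_\lambda^*$.
\end{itemize}
\end{dfn}

The $t_\lambda$ are partial isometries, and the $Q_\lambda$ are commuting
projections with $Q_{\mu\xi}\le Q_\mu$. If $\nu\perp\sigma$, then
$t_\nu^*t_\sigma=t_\nu^*Q_\nu Q_\sigma t_\sigma=0$. Whenever we write
$t_\mu t_\nu^*$, it is understood that $s(\mu)=s(\nu)$. Inserting
$Q_\nu Q_\sigma$ in the same way gives
\begin{equation}\label{eq:product}
(t_\mu t_\nu^*)(t_\sigma t_\rho^*)
=\sum_{\nu\eta=\sigma\xi\in\MCE(\nu,\sigma)}t_{\mu\eta}t_{\rho\xi}^*.
\end{equation}
Hence the $C^*$-algebra generated by $t$ is $C^*(t)=\clsp\{t_\mu t_\nu^*\}$,
and the \emph{core}
\[
B^t:=\clsp\{t_\mu t_\nu^*:d(\mu)=d(\nu)\}
\]
is a $C^*$-subalgebra. Ideals are closed and two-sided.

\begin{dfn}
The \emph{gap projections} of a representation $t$ are the projections
\[
\Delta^t_{\mu,E}:=Q_\mu\prod_{\xi\in E}(Q_\mu-Q_{\mu\xi}),
\]
where $\mu\in\Lambda$ and $E\subset s(\mu)\Lambda$ is finite, possibly empty.
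We call $t$ \emph{tight} if $\Delta^t_{\mu,E}=0$ whenever $E$ is exhaustive.
\end{dfn}

The word ``tight'' is Exel's \cite{Ex}, and is used for $P$-graphs in
\cite{Hu}. Two identities follow at once from the definition, the second
because $t_{\mu\xi}^*t_{\mu\eta}=t_\xi^*t_\eta$:
\begin{align}
\Delta^t_{\mu,E}\,t_\lambda&=0
&&\text{if $\lambda\perp\mu$, or $\lambda\in\mu\xi\Lambda$ for some $\xi\in E$;}
\label{eq:kills}\\
\Delta^t_{\mu,E}\,t_{\mu\eta}&=t_{\mu\eta}
&&\text{if $\eta\in s(\mu)\Lambda$ and $\eta\perp\xi$ for all $\xi\in E$.}
\label{eq:fixes}
\end{align}

\section{A tight representation of a $P$-graph}

In this section we construct the representation which takes the place of the
ultrafilter representation of \cite{BSV}. We write $\varepsilon_x$ for the
standard basis vectors of an $\ell^2$-space.

\begin{prop}\label{prp:tight}
Suppose that $(G,P)$ is quasi-lattice ordered and that $\Lambda$ is a
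finitely aligned $P$-graph. Then $\Lambda$ has a tight representation $T$ in
which every $T_\lambda$ is nonzero.
\end{prop}

\begin{proof}
Define $L_\lambda$ on $\ell^2(\Lambda)$ by
$L_\lambda\varepsilon_\mu=\varepsilon_{\lambda\mu}$ if $s(\lambda)=r(\mu)$,
and $L_\lambda\varepsilon_\mu=0$ otherwise. By left cancellation, $L_\lambda$
is a nonzero partial isometry from $\ell^2(s(\lambda)\Lambda)$ onto
$\ell^2(\lambda\Lambda)$. Relations (T1)--(T3) are immediate and (T4)
is~\eqref{eq:cones}, so $L$ is a representation. Put
\[
N:=\{a\in C^*(L):\text{every path $\lambda$ has an extension $\lambda'$
with $aL_{\lambda'}=0$}\}.
\]

We first check that $\overline N$ is an ideal. An equation $aL_{\lambda'}=0$
persists when $\lambda'$ is extended, so extending twice shows that $N$ is a
linear subspace. Clearly $C^*(L)N\subset N$. It remains to show that
$aL_\sigma L_\rho^*\in N$ for $a\in N$. Fix $\lambda$. If $\lambda\perp\rho$,
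then $aL_\sigma L_\rho^*L_\lambda=0$. Otherwise $\lambda$ has an extension
$\rho\eta$. Choose $\zeta$ with $aL_{\sigma\eta\zeta}=0$. Then
$\rho\eta\zeta$ extends $\lambda$, and
$aL_\sigma L_\rho^*L_{\rho\eta\zeta}=aL_{\sigma\eta\zeta}=0$.

Let $T$ be the image of $L$ in $C^*(L)/\overline N$. Given $\lambda$ and
$a\in N$, choose $\lambda'\in\lambda\Lambda$ with $aL_{\lambda'}=0$. Then
\[
\|L_\lambda L_\lambda^*-a\|\ge\|(L_\lambda L_\lambda^*-a)L_{\lambda'}\|
=\|L_{\lambda'}\|=1.
\]
So $T_\lambda\ne0$.

Finally, let $E\subset s(\mu)\Lambda$ be finite and exhaustive. A path
$\lambda$ either satisfies $\lambda\perp\mu$ or has an extension $\mu\eta$.
In the second case $\eta$ has a common extension with some $\xi\in E$, so
$\lambda$ has an extension in $\mu\xi\Lambda$. Thus \eqref{eq:kills} gives
$\Delta^L_{\mu,E}\in N$, and $T$ is tight.
\end{proof}

\section{The core of a representation}

The next result is all that we need to know about the core. It makes no
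assumption on the representation.

\begin{prop}\label{prp:core}
Suppose that $(G,P)$ is quasi-lattice ordered and that $t$ is a
representation of a finitely aligned $P$-graph. Then every nonzero ideal $J$
of $B^t$ contains a nonzero gap projection.
\end{prop}

\begin{proof}
For $F\subset P$ let $B_F:=\clsp\{t_\mu t_\nu^*:d(\mu)=d(\nu)\in F\}$, with
$B_\emptyset=\{0\}$. By~\eqref{eq:product}, $B_{\{p\}}B_{\{q\}}$ lies in
$B_{\{p\vee q\}}$, and is zero if $p\vee q=\infty$. So the $B_F$ with $F$
finite and $\vee$-closed are $C^*$-subalgebras with dense union in $B^t$. The
quotient map $B^t\to B^t/J$ is not isometric, so it fails to be injective on
one of them.

Fix a finite $\vee$-closed set $F$ of least cardinality with
$J\cap B_F\ne\{0\}$. Let $m$ be a minimal element of $F$, and put
$F':=F\setminus\{m\}$ and $I:=B_{F'}$. For $p\in F$ and $q\in F'$ we have
$p\vee q\in F'\cup\{\infty\}$, because $q\not\le m$. Hence $F'$ is
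$\vee$-closed and $I$ is an ideal of $B_F$. By the choice of $F$,
\[
J\cap I=\{0\}.
\]

\smallskip\noindent\textsc{Step 1.} (\emph{There are $\mu$ of degree $m$ and
$b\in I$ with $Q_\mu\notin I$ and $Q_\mu-b\in J$.})

Take a nonzero $a\in J\cap B_F$. Since $aa^*\ne0$, some spanning element
$t_\mu t_\nu^*$ of $B_F$ satisfies $at_\mu t_\nu^*\neq0$, and then
$aQ_\mu\ne0$. As $aI\subset J\cap I=\{0\}$, we have $Q_\mu\notin I$, and in
particular $d(\mu)=m$. Every other path $\sigma$ of degree $m$ satisfies
$\sigma\perp\mu$. So compression by $Q_\mu$ carries the spanning elements of
$B_F$, and hence all of $B_F$, into the closed subspace $\CC Q_\mu+I$. Now
$Q_\mu a^*aQ_\mu$ is a nonzero element of $J$, so it is not in $I$. A scalar
multiple of it therefore has the form $Q_\mu-b$ with $b\in I$.

\smallskip\noindent\textsc{Step 2.} (\emph{Cut $Q_\mu$ down to a gap
projection.})

Choose a finite linear combination $b_0$ of the spanning elements of $I$ with
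$\|b-b_0\|<1$. By~\eqref{eq:product}, $b_0Q_\mu$ is a linear combination of
terms $t_\kappa t_{\mu\xi}^*$, where $\xi$ ranges over a finite set
$E\subset s(\mu)\Lambda$ and each $d(\mu\xi)\in F'$. Let
$\Delta:=\Delta^t_{\mu,E}$. The adjoint of~\eqref{eq:kills} gives
$b_0\Delta=b_0Q_\mu\Delta=0$, so
\[
\|\Delta-(Q_\mu-b)\Delta\|=\|(b-b_0)\Delta\|<1.
\]
Thus the image of $\Delta$ in $B^t/J$ is a projection of norm less than $1$,
and so $\Delta\in J$. Since $Q_{\mu\xi}\in I$ for each $\xi\in E$, we have
$Q_\mu-\Delta\in I$. But $Q_\mu\notin I$, so $\Delta\ne0$.
\end{proof}

\section{The co-universal $C^*$-algebra of a $P$-graph}

To state the main theorem we recall the terminology for coactions, with the
conventions of \cite{BSV}; see \cite{Qu} for background. Tensor products of
$C^*$-algebras are minimal. Let $U_g$ be the canonical unitaries in $C^*(G)$,
let $\delta_G$ be the homomorphism $U_g\mapsto U_g\otimes U_g$, and let
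$\tau$ be the state on $C^*(G)$ with $\tau(U_g)=0$ for $g\ne e$. A
\emph{coaction} of $G$ on $A$ is an injective nondegenerate homomorphism
$\alpha:A\to A\otimes C^*(G)$ with
$(\alpha\otimes\id)\circ\alpha=(\id\otimes\delta_G)\circ\alpha$. Its
conditional expectation is $\Phi^\alpha:=(\id\otimes\tau)\circ\alpha$, and
$\alpha$ is \emph{normal} if $\Phi^\alpha(a^*a)=0$ implies $a=0$.

A \emph{gauge coaction} for a representation $t$ is a coaction $\alpha$ on
$C^*(t)$ with $\alpha(t_\lambda)=t_\lambda\otimes U_{d(\lambda)}$ for all
$\lambda$. For such a coaction,
\begin{equation}\label{eq:Phi}
\Phi^\alpha(t_\mu t_\nu^*)=
\begin{cases}
t_\mu t_\nu^*&\text{if $d(\mu)=d(\nu)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem~5.3]{BSV}}]\label{thm:main}
Suppose that $(G,P)$ is quasi-lattice ordered and that $\Lambda$ is a
finitely aligned $P$-graph. Then $\Lambda$ has a representation $S$,
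generating a $C^*$-algebra $\Csmin{\Lambda}$, with the following properties.
\begin{enumerate}
\item Every $S_\lambda$ is nonzero, and $S$ has a gauge coaction $\beta$.
\item If $t$ is a representation of $\Lambda$ with every $t_\lambda$ nonzero
and with a gauge coaction $\alpha$, then $t_\lambda\mapsto S_\lambda$ extends
to a homomorphism $\psi_t:C^*(t)\to\Csmin{\Lambda}$.
\end{enumerate}
These properties determine $(\Csmin{\Lambda},S)$ up to canonical isomorphism.
The map $\psi_t$ is injective if and only if $\alpha$ is normal and $t$ is
tight, that is,
\[
\prod_{\xi\in E}(t_\mu t_\mu^*-t_{\mu\xi}t_{\mu\xi}^*)=0
\quad\text{for all $\mu\in\Lambda$ and all finite exhaustive
$E\subset s(\mu)\Lambda$.}
\]
\end{theorem}

Both (2) and the injectivity criterion will come from the following lemma.

\begin{lemma}\label{lem:compare}
Suppose that $(G,P)$ is quasi-lattice ordered, and that $t$ and $u$ are
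representations of a finitely aligned $P$-graph $\Lambda$ with gauge
coactions $\alpha$ and $\beta$. Assume that every $t_\lambda$ is nonzero,
that $u$ is tight, and that $\beta$ is normal. Then
$t_\lambda\mapsto u_\lambda$ extends to a homomorphism $C^*(t)\to C^*(u)$.
\end{lemma}

\begin{proof}
Consider the representation $w_\lambda:=(t_\lambda,u_\lambda)$ in
$C^*(t)\oplus C^*(u)$, and the coordinate maps $\pi_1:C^*(w)\to C^*(t)$ and
$\pi_2:C^*(w)\to C^*(u)$. Since $\pi_1$ is surjective, it is enough to show
that it is injective: the required homomorphism is then
$\pi_2\circ\pi_1^{-1}$.

Suppose that a gap projection
$\Delta^w_{\mu,E}=(\Delta^t_{\mu,E},\Delta^u_{\mu,E})$ lies in $\ker\pi_1$,
so that $\Delta^t_{\mu,E}=0$. The $t_\lambda$ are nonzero, so
\eqref{eq:fixes} shows that $E$ is exhaustive. As $u$ is tight,
$\Delta^u_{\mu,E}=0$ too. Thus $\ker\pi_1$ contains no nonzero gap
projection, and Proposition~\ref{prp:core} gives $\ker\pi_1\cap B^w=\{0\}$.

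By~\eqref{eq:Phi}, the map $\Phi^\alpha\oplus\Phi^\beta$ carries $C^*(w)$
into $B^w$. So if $(0,y)\in\ker\pi_1$, then
$(0,\Phi^\beta(y^*y))\in\ker\pi_1\cap B^w=\{0\}$. Normality of $\beta$ now
gives $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ from Proposition~\ref{prp:tight}, with $C^*(T)$ acting faithfully on
a Hilbert space $H$. Let $V$ be the left regular representation of $G$, and
define operators on $H\otimes\ell^2(G)$ by
\[
S_\lambda:=T_\lambda\otimes V_{d(\lambda)}.
\]
They are nonzero and satisfy (T1)--(T3). Since
$S_\lambda S_\lambda^*=T_\lambda T_\lambda^*\otimes1$, they form a tight
representation. Put $\Csmin{\Lambda}:=C^*(S)$.

To construct $\beta$, let $C^*(G)$ act faithfully on a Hilbert space $K$. The
unitary $W$ on $\ell^2(G)\otimes K$ given by
$W(\varepsilon_g\otimes k)=\varepsilon_g\otimes U_gk$ satisfies
$W(V_g\otimes1)W^*=V_g\otimes U_g$. Hence
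\[
\beta(x):=(1\otimes W)(x\otimes1)(1\otimes W)^*
\]
is an injective homomorphism with
$\beta(S_\lambda)=S_\lambda\otimes U_{d(\lambda)}$. In particular it maps
$C^*(S)$ into $C^*(S)\otimes C^*(G)$, and the coaction identity holds on
generators. The sums of finitely many distinct $S_v$ form an approximate
identity for $C^*(S)$, and $\beta(S_v)=S_v\otimes1$, so $\beta$ is
nondegenerate. This proves~(1).

Next, $\beta$ is normal. For $h\in H$, the vector functional at
$h\otimes\varepsilon_e$ vanishes on $S_\mu S_\nu^*$ when $d(\mu)\ne d(\nu)$,
so by~\eqref{eq:Phi} it is invariant under $\Phi^\beta$. Thus
$\Phi^\beta(x^*x)=0$ implies that $x$ vanishes on $H\otimes\varepsilon_e$.
Since $x$ commutes with the right translations of $G$ on
$H\otimes\ell^2(G)$, it follows that $x=0$.

Lemma~\ref{lem:compare}, applied to the pair $(t,S)$, now gives~(2). If $S'$
also satisfies (1) and (2), then property~(2) of $S$ and of $S'$ gives
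mutually inverse homomorphisms exchanging $S_\lambda$ and $S'_\lambda$. This
is the uniqueness assertion.

Suppose that $\psi_t$ is injective. We have
$\psi_t(\Delta^t_{\mu,E})=\Delta^S_{\mu,E}$, and
$\psi_t\circ\Phi^\alpha=\Phi^\beta\circ\psi_t$ by~\eqref{eq:Phi}. So $t$ is
tight because $S$ is, and $\alpha$ is normal because $\beta$ is. Conversely,
if $t$ is tight and $\alpha$ is normal, then Lemma~\ref{lem:compare}, applied
to the pair $(S,t)$, provides an inverse for $\psi_t$.
\end{proof}

\begin{rmk}
We have formed least upper bounds only of elements of $P$, and we have not
used countability of $\Lambda$. So the same proof covers the weakly
quasi-lattice ordered groups of \cite[Theorem~4.22]{Hu}, and finitely aligned
$P$-graphs of any cardinality.
\end{rmk}

\section{Examples}

We close with two illustrations of the construction. In both, $\Lambda=P$ is
regarded as a $P$-graph with one vertex and with $d=\id$.

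\begin{example}
Let $P=\NN$. Then $L_1$ is the unilateral shift, and $a\in C^*(L)$ belongs to
$N$ exactly when $aL_n=0$ for some $n$. Such operators have finite rank, and
they include the matrix units $L_i(1-L_1L_1^*)L_j^*$. So $\overline N$ is the
ideal of compact operators, and Proposition~\ref{prp:tight} produces the
usual quotient $C(\TT)$ of the Toeplitz algebra.
\end{example}

\begin{example}
Suppose that $P$ generates $G$ and that $p\vee q\ne\infty$ for all
$p,q\in P$. Then every unitary representation of $G$ restricts to a tight
representation of $\Lambda$. The proof of Theorem~\ref{thm:main} works with
any tight representation $T$ whose generators are nonzero, and the choice
$T_p=1$ gives $\Csmin{\Lambda}=C^*_r(G)$. The representation $t_p=U_p$ is
tight and has the gauge coaction $\delta_G$, and $\psi_t$ is the canonical
map $C^*(G)\to C^*_r(G)$. This map is injective only for amenable $G$, which
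is the obstruction pointed out in the introduction of \cite{CLSV}, and the
reason that normality appears in the theorem.
\end{example}

\end{document}
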